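\documentclass[11pt]{amsart}
\usepackage{a4,amsmath,amssymb}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{On the complex $K$-theory of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homology of the symmetric powers of a space has been computable
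since the 1960s. Their complex $K$-theory has remained largely unknown,
apart from the first few powers and the infinite one. We study all the
powers at once. For an arbitrary space, their $K(1)$-local stable
homotopy types are determined by a single map to a wedge of Borel
constructions, and this yields a $K$-theoretic form of Dold's theorem.
For a finite complex with even, torsion free cohomology, such as a
complex or quaternionic projective space, we identify the $K$-theory of
every symmetric power with the homology of an explicit Koszul complex,
and describe its ring structure modulo torsion; both results hold away
from an explicit finite set of primes. We determine which of these
complexes have no torsion in the $K$-theory of any symmetric power;
they include all closed simply connected $4$-manifolds. Finally, we give
a closed formula for the mod $p$ $K$-theory of every symmetric power of
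a sphere, at every prime.
\end{abstract}

\maketitle

\section{Introduction}\label{in}

Symmetric powers have been examined mainly through ordinary homology.
Dold \cite{dold} proved that the homology groups of $SP^n(X)=X^n/\Sigma_n$
depend only on those of $X$, and Milgram \cite{mil} computed them.
Macdonald \cite{mac} found the cohomology ring when $X$ is a Riemann
surface, and Gugnin \cite{gug} found it modulo torsion in general. Boote
and Ray \cite{br} determined the whole ring for the symmetric squares of
$\bC P^N$ and $\bH P^N$, and named other cohomology theories and higher
cyclic powers as the next targets. Here we take up complex $K$-theory,
for symmetric powers of every degree.

The problem differs in kind from its homological counterpart. For
connected $X$, the inclusion $SP^n(X)\subset SP^{n+1}(X)$ is split
injective in homology, so it suffices to study the quotients. By
contrast, Anderson and Hodgkin \cite{ah} showed that
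$SP^\infty(S^d)=K(\bZ,d)$ has no reduced mod $p$ $K$-homology when
$d\geq3$. Every class in $\widetilde K_*(SP^n(S^d);\bF_p)$ must therefore
die as $n$ grows, and one has to know when.

Following \cite{br}, we call a finite connected CW complex $X$
\emph{even} if $H^*(X;\bZ)$ is torsion free and vanishes in odd
dimensions. Its \emph{excess} is
\[
\epsilon(X)\;=\;\sum_{m\geq1}(m-1)\rank H^{2m}(X;\bZ).
\]
Thus $\bC P^N$ and $\bH P^N$ have excess $\binom N2$ and $N^2$, and a
closed simply connected $4$-manifold has excess $1$.

Fix a prime $p$ and a basis $b_1,\dots,b_r$ of $\widetilde K^0(X)$. Let
\[
P\;=\;\bZ[\,t,\,w_{j,i}:1\leq j\leq r,\ i\geq0\,],
\]
where $t$ has \emph{weight} $1$ and $w_{j,i}$ has weight $p^i$, and write
$w_j=w_{j,0}$. Define a ring endomorphism $\psi$ of $K^0(X)\otimes P$ to
be the Adams operation $\psi^p$ on $K^0(X)$, with $\psi(t)=t^p$ and
$\psi(w_{j,i})=w_{j,i}^p+pw_{j,i+1}$. Put $\theta(a)=(\psi(a)-a^p)/p$. The
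equations
\begin{equation}\label{defy}
\xi\;=\;t+\sum_jb_jw_j\qquad\text{and}\qquad\theta(\xi)\;=\;\sum_jb_jy_j
\end{equation}
define polynomials $y_j$ in $P$, of weight $p$. Let $C(X)$ be the Koszul
complex over $P$ on the elements $\theta^i(y_j)$, for $1\leq j\leq r$ and
$i\geq0$. Its part $C(X)_n$ of weight $n$ is a finite complex of finitely
generated free abelian groups. Our first main result combines Theorems
\ref{spherical} and \ref{collapse} with Corollary \ref{torsion}.

\begin{thm}\label{distil}
Let $X$ be even, and $n\geq1$.
\begin{enumerate}
\item The polynomials $\theta^i(y_j)$ define a finite spectrum $Y_n$,
whose homology is that of $C(X)_n$, such that
$K_*(SP^n(X))_{(p)}\cong K_*(Y_n)_{(p)}$.
\item If $\epsilon(X)<2p$, or if $n\leq p(2p-1)$, then
\[
K_i(SP^n(X))_{(p)}\;\cong\;\bigoplus_{k\equiv i\bmod2}H_k(C(X)_n)_{(p)}.
\]
\item The groups $K^*(SP^n(X))$ are torsion free for all $n$ if and only
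if $\epsilon(X)\leq1$.
\end{enumerate}
\end{thm}

For a given $X$, part (2) covers every $n$ at all but finitely many
primes. It covers every prime if $\epsilon(X)\leq3$ or $n\leq6$. Under the
same hypotheses, Theorem \ref{ring} describes the ring
$K^0(SP^n(X))/\Tor$. For simply connected $4$-manifolds this is the
entire $K$-theory ring, so we obtain a $K$-theoretic counterpart in
dimension $4$ of Macdonald's theorem on surfaces.

For spheres we can treat every prime, and give the answer in closed
form. The powers of $S^1$ and $S^2$ have the homotopy types of $S^1$ and
$\bC P^n$, so let $d\geq3$, and put
\[
m=\lfloor d/2\rfloor,\qquad k=m-(-1)^d,\qquad
s_i=(p-1)\sum_{0\leq l\leq i/k}p^{\,i-lk}\quad(i\geq0).
\]
Consider finitely supported sequences $\alpha=(\alpha_0,\alpha_1,\dots)$
of integers $0\leq\alpha_i<p^m$, and write $|\alpha|=\sum\alpha_ip^i$. From
each residue class mod $k$ that meets the support of $\alpha$, select the
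least $i$ with $\alpha_i\neq0$; these indices form a set $I(\alpha)$. If
$\alpha\neq0$, let $i_0$ be its least element, write $s(\alpha)=s_{i_0}$, and
put $I'(\alpha)=I(\alpha)\setminus\{i_0\}$.

\begin{thm}\label{spheres}
For any prime $p$ and any $d\geq3$, the series
\[
\sum_{n\geq1}\Big(\dim\widetilde K_0(SP^n(S^d);\bF_p)+
\sigma\dim\widetilde K_1(SP^n(S^d);\bF_p)\Big)\,T^n
\]
in which $\sigma^2=1$, is equal to
\begin{align*}
&\sum_{\alpha\neq0}T^{|\alpha|}\,\frac{1-T^{s(\alpha)}}{1-T}
\prod_{i\in I'(\alpha)}(1+\sigma T^{s_i})&&\text{if $d$ is even,}\\
&\sum_{\alpha\neq0}\sigma T^{\,p|\alpha|-s(\alpha)}\,
\frac{1-T^{s(\alpha)}}{1-T}
\prod_{i\in I'(\alpha)}(1+\sigma T^{-s_i})&&\text{if $d$ is odd.}
\end{align*}
\end{thm}

The proof also finds the maps induced by inclusion: each class indexed
by $\alpha$ lives in exactly $s(\alpha)$ consecutive symmetric powers.

Some questions remain open. Outside the range of Theorem
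\ref{distil}(2), we do not determine the Atiyah-Hirzebruch differentials
of $Y_n$ for general $X$. We do not compute products involving torsion
classes, and Theorem \ref{spheres} gives the number of cyclic summands of
the torsion, but not their orders.

Earlier $K$-theoretic work concerns special values of $n$, or related
spaces. Landweber \cite{lan} and Ucci \cite{ucc} studied squares and cubes
of spheres, in connection with the symmetric maps of \cite{jttw}, and
Welcher \cite{wel} treated the symmetric powers of the sphere spectrum.
The quotients $SP^n(S^d)/SP^{n-1}(S^d)$ are dual to Thom spectra over
Euclidean configuration spaces, so they are accessible to Langsetmo's
calculations \cite{lgs} for iterated loop spaces. The weight $p$ summands
of those loop spaces are treated at all heights in \cite{bhk}. The
\emph{equivariant} $K$-theory of $X^n$ is much simpler than that of the
orbit space, and is described in \cite{ati} and \cite{wan}. Recent work on
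symmetric powers includes \cite{zak} on the cohomology of suspensions and
\cite{ch} on Chow groups. We know of no earlier calculation of
$K^*(SP^n(X))$ for all $n$, even for $X=S^4$.

As in \cite{br}, we compare symmetric powers with Borel constructions.
Two ideas are borrowed. The first is that, $K(1)$-locally, a polynomial
generator is a free commutative generator on which $\theta$ vanishes.
This follows from work of McClure \cite{mcc} and Hopkins \cite{hop}, and
is known to experts; Rezk's Koszul resolution \cite{rez} is its algebraic
counterpart at higher heights. The second is that polynomial algebras
have even $\bE_2$-cells \cite{lur}, \cite{abm}. We use this to transport
the calculation to the sphere spectrum. The main new step is to bound
the homology of $C(X)_n$ independently of $n$, by counting points over
finite fields.

The remaining sections are listed below; an Appendix gives examples in
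low degrees.
\begin{enumerate}
\item[\ref{bo}.] Borel constructions and a cofibre sequence
\item[\ref{ko}.] Koszul modules
\item[\ref{in2}.] Integral $K$-theory
\item[\ref{pr}.] Products
\item[\ref{ev}.] Even spheres
\item[\ref{od}.] Odd spheres.
\end{enumerate}

\section{Borel constructions and a cofibre sequence}\label{bo}

This section expresses the symmetric powers of any pointed CW complex in
terms of its Borel constructions $D_nX=(X^{\wedge n})_{h\Sigma_n}$.

We use spectra $M=(M_n)$ that are graded by weight, and write $M\{k\}$
for an ungraded spectrum placed in weight $k$. In this section everything
is $K(1)$-localised, one weight at a time. The sphere is $S$, and $E$ is
$p$-complete complex $K$-theory. A \emph{commutative algebra} is an
$\bE_\infty$-algebra, and $\bP$ is the free commutative algebra functor;
thus $\bP(X\{1\})_n=D_nX$. The polynomial algebra $S[t]$ is the suspension
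spectrum of the monoid $\mathbb N$, with $t$ in weight $1$.

We need the following facts, for which see \cite{mcc}, \cite{hop} and
\cite{bou}. There is a class $\theta$ in $\pi_0(B\Sigma_{p+})$ whose image
under the collapse map to $S$ is zero. It defines an operation on $\pi_0$
of any commutative algebra, which multiplies weight by $p$ and satisfies
\begin{equation}\label{add}
\theta(a+b)\;=\;\theta(a)+\theta(b)-\sum_{0<i<p}\tfrac1p\tbinom pi a^ib^{p-i}.
\end{equation}
For commutative $E$-algebras, $\psi(a)=a^p+p\theta(a)$ is a ring
endomorphism, and on $E^0(X)$ it is the Adams operation. There is also an
operation in odd degrees, which is $\psi^p$ on $E^{-1}(X)$. Together they
make the homotopy groups into a $\bZ/2$-graded $\theta$-ring. If $M$ is a
finite free $E$-module of positive weight, then the homotopy of the free
commutative $E$-algebra $\bP_E M$ is the free such ring on $\pi_*M$. In
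particular,
\begin{equation}\label{mcclure}
\pi_*\bP_EM\;\cong\;E_*[\,\theta^ix_j:i\geq0\,]
\end{equation}
when $M$ has a basis of elements $x_j$ in degree $0$.

Let $\cA$ be the $\infty$-category of graded commutative $S[t]$-algebras
with an augmentation to $S[t]$. It is pointed, and the cofibre of
$A'\to A$ is $A\wedge_{A'}S[t]$. For a pointed CW complex $X$, define
objects of $\cA$ by
\[
A'(X)=S[t]\wedge\bP(X\{p\}),\quad A(X)=S[t]\wedge\bP(X\{1\}),\quad
R(X)=\bigvee_{n\geq0}SP^n(X)_+\,.
\]
On $R(X)$, multiplication by $t$ adds a copy of the base point. Let
$\iota$ be the inclusion $X\to A(X)_1$, and consider $\xi=t+\iota$ in
$\pi_0(A(X)^{X_+})$. The class $\theta(\xi)$ vanishes at the base point,
so it is a map $X\to A(X)_p$.

\begin{thm}\label{cofibre}
There is a cofibre sequence
\[
A'(X)\stackrel f\lra A(X)\lra R(X)
\]
in $\cA$, where $f$ extends $\theta(\xi)$. It is the tensor product of $X$
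with the corresponding sequence for $S^0$.
\end{thm}
\begin{proof}
First let $X=S^0$, and call the free generators of $A'$ and $A$ by the
names $y$ and $w$. Then $R=S[t,t']$, augmented by $t'\mapsto t$. The total
$p$th powers of $t$ and $t'$ are given by the collapse map, so
$\theta(t)=\theta(t')=0$. Augmentation ideals are wedge summands, so
$f(y)=\theta(t+w)$ and $g(w)=t'-t$ define maps in $\cA$ for which $gf$ is
null. By \eqref{mcclure}, $E_*A$ is polynomial over $E_*[t]$ on $t+w$ and
the elements $f(\theta^iy)$, for $i\geq0$. So the cofibre of $f$ has
$E$-homology $E_*[t,t+w]$, and the map from it to $R$ induced by a
nullhomotopy of $gf$ is an equivalence.

Tensoring with $X$ preserves cofibre sequences, and carries $A'(S^0)$ and
$A(S^0)$ to $A'(X)$ and $A(X)$. If $X$ is a finite pointed set, then
$X\otimes R(S^0)$ is polynomial on the points of $X$, so it is naturally
equivalent to $R(X)$. Both functors commute with filtered colimits and
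geometric realisation, and therefore agree for all $X$. Finally, the
algebra map $A(S^0)\to A(X)^{X_+}$ given by adjunction takes $t+w$ to $\xi$
and commutes with $\theta$. This identifies $f$.
\end{proof}

\begin{cor}\label{square}
For any pointed $X$ there is a $K(1)$-local stable equivalence
$SP^p(X)\simeq D_2X\vee\dots\vee D_pX$. In particular, $SP^2(X)\simeq D_2X$
at the prime $2$.
\end{cor}
\begin{proof}
In weight $p$, the theorem says that $SP^p(X)_+$ is the cofibre of
\[
\theta(\xi)\colon X\lra S\vee X\vee D_2X\vee\dots\vee D_pX.
\]
By \eqref{add}, the components in $S$ and $X$ are $0$ and $-1$.
\end{proof}

The next corollary is our analogue of Dold's theorem.

\begin{cor}\label{dold}
Let $X$ be a finite pointed complex for which $E^*(X)$ is torsion free.
Then the groups $E_*(SP^n(X))$, and their Pontryagin products, depend
only on the augmented ring $E^*(X)$ and the action of $\psi^p$ in degrees
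$0$ and $-1$.
\end{cor}
\begin{proof}
The module $E\wedge X$ is free on the dual of $\widetilde E^*(X)$. Hence the
homotopy class of $E\wedge f$ is determined by the element $\theta(\xi)$
of the $\bZ/2$-graded $\theta$-ring $E^*(X)\otimes_{E_*}E_*A(X)$. The second
factor is free over $E_*[t]$ on that dual, as a $\theta$-ring, and $\xi-t$
is the canonical element. So $\theta(\xi)$ depends only on the stated
data, and so does the cofibre $E\wedge R(X)$.
\end{proof}

\section{Koszul modules}\label{ko}

In this section we convert the cofibre sequence of Theorem \ref{cofibre}
into a Koszul complex over the unlocalised sphere spectrum $\bS$.

Let $A$ be a graded $\bE_4$-ring, so that the homotopy category of
$A$-modules is symmetric monoidal. For a sequence $z=(z_0,z_1,\dots)$ of
homogeneous elements of $\pi_0A$, let $A/z_i$ be the cofibre of
multiplication by $z_i$. The \emph{Koszul module} is
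\[
A/(z)\;=\;\operatorname*{colim}_N\,A/z_0\wedge_A\dots\wedge_AA/z_N.
\]
We write $\bS[t,x]$ for the suspension spectrum of the free commutative
monoid on $t$ and a sequence of variables $x_i$ of nonzero weight. Anysequence $z$ of homogeneous integral polynomials defines a spectrum
$\bS[t,x]/(z)$, whose homology is the Koszul homology of $z$.

\begin{lem}\label{koszul}
Let $A$ be a graded $\bE_4$-algebra over $E[t]$, with no homotopy in odd
degrees.
\begin{enumerate}
\item Suppose that $\pi_0A$ is a domain, and that $z_i'-z_i$ lies in
$(z_0,\dots,z_{i-1})$ for every $i$. Then $A/(z)\simeq A/(z')$.
\item If a map $A\to B$ of $\bE_4$-rings annihilates every $z_i$, then it
extends to a map $A/(z)\to B$ of $A$-modules.
\item Given homogeneous elements $x_i$ of nonzero weight in $\pi_0A$, there
is a map $E\wedge\bS[t,x]\to A$ of graded $\bE_2$-algebras over $E[t]$ that
takes each variable to its namesake. For integral polynomials $z_i$, base
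change along this map takes $E\wedge\bS[t,x]/(z)$ to $A/(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we claim that multiplication by $z_j$ is null on $A/z_j$. This is
clear if $z_j=0$. Otherwise $\pi_1(A/z_j)=0$, so a module endomorphism of
$A/z_j$ is determined by its value on $1$, and the claim follows. Hence
$z_i$ and $z_i'$ induce homotopic endomorphisms of
$A/(z_0,\dots,z_{i-1})$, and have equivalent cofibres. Now use induction
and pass to the colimit.

For (2), extend the unit over each $A/z_i$ and multiply in $B$.

For (3), we recall the argument of \cite{lur} and \cite{abm}. The twofold
bar construction of $\bS[x_i]$ is $\bigvee_n\bC P^n/\bC P^{n-1}$. So $\bS[x_i]$
is built as an $\bE_2$-algebra from one cell of dimension $2n-2$ in the
weight of $x_i^n$, for each $n\geq1$. The obstructions to extending a map
from the first cell lie in $\pi_{2n-3}A=0$. The multiplication of $A$ is an
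$\bE_2$-map, so the resulting maps $\bS[x_i]\to A$ may be multiplied with
each other and with the structure map of $E[t]$. Base change along an
$\bE_2$-map is monoidal, which gives the last statement.
\end{proof}

Now let $X$ be even, and define $Y_n$ to be the weight $n$ part of
\[
Y\;=\;\bS[\,t,\,w_{j,i}\,]\big/\big(\theta^i(y_j):1\leq j\leq r,\ i\geq0\big).
\]
It is a finite spectrum, and $H_*(Y_n)\cong H_*(C(X)_n)$. The order in
which the relations are listed is immaterial.

\begin{thm}\label{spherical}
There is an equivalence $E\wedge R(X)\simeq E\wedge Y$ of graded
$E[t]$-modules. So $K_*(SP^n(X))_{(p)}\cong K_*(Y_n)_{(p)}$ for every $n$.
\end{thm}
\begin{proof}
Write $A$ and $A'$ for the $K(1)$-localisations of $E\wedge A(X)$ and
$E\wedge A'(X)$. Let $w_1,\dots,w_r$ be the basis of $\widetilde E_0(X)$ dual
to $b_1,\dots,b_r$. By \eqref{mcclure}, $\pi_0A=P\otimes\bZ_p$, and the class
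$\xi$ of \S\ref{bo} is the element of \eqref{defy}. Similarly, $\pi_0A'$
is polynomial over $\bZ_p[t]$ on classes $\theta^i(y_j')$, and
$f(y'_j)=y_j$.

Lemma \ref{koszul}(2) gives a map $A'/(\theta^i(y_j'))\to E[t]$, which is an
equivalence because the sequence is regular. So Theorem \ref{cofibre}
shows that
\begin{equation}\label{rkos}
E\wedge R(X)\;\simeq\;A\wedge_{A'}E[t]\;\simeq\;A/(\theta^i(y_j)).
\end{equation}
The map $E\wedge\bS[t,w_{j,i}]\to A$ of Lemma \ref{koszul}(3) is an
isomorphism on homotopy groups, and identifies \eqref{rkos} with
$E\wedge Y$. The last statement follows because the groups are finitely
generated.
\end{proof}

The same proof establishes \eqref{rkos} with the $\theta^i(y_j)$ replaced
by the images of any homogeneous polynomial generators of $\pi_0A'$ that
lie in the augmentation ideal.

\section{Integral $K$-theory}\label{in2}

The number of generators of $C(X)$ is infinite, and the length of $C(X)_n$
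grows with $n$. In this section we show that its homology is nevertheless
confined to a fixed range of degrees, and deduce the rest of Theorem
\ref{distil}.

Write $C=C(X)$ and $\epsilon=\epsilon(X)$. The complex $C$ is independent of
the basis up to isomorphism, since it computes a Tor over $\pi_0A'$ (or
over its evident integral form). So we may choose the $b_j$ compatibly
with the skeletal filtration. If $b_j$ has filtration $2m_j$, then
$\psi(b_j)\equiv p^{m_j}b_j$ modulo higher filtration, and
$\sum m_j=r+\epsilon$. Taking the coefficient of $b_j$ in
$p\,\theta(\xi)=\psi(\xi)-\xi^p$ gives
\begin{equation}\label{triang}
p\,y_j\;=\;p^{m_j}\psi(w_j)-p\,t^{p-1}w_j+g_j,
\end{equation}
where $g_j$ is an integral polynomial in $t$, and in those $w_l$ and
$\psi(w_l)$ for which $m_l<m_j$.

\begin{lem}\label{rational}
The homology of $C\otimes\bQ$ is $\bQ[t,w_1,\dots,w_r]$, concentrated in
degree $0$.
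\end{lem}
\begin{proof}
The element $\psi^i(a)-p^i\theta^i(a)$ is a polynomial in the $\theta^l(a)$
with $l<i$. So $P\otimes\bQ$ is polynomial on $t$ and the $\psi^i(w_j)$. By
\eqref{triang} it is polynomial on $t$, the $w_j$ and the $\psi^i(y_j)$, and
therefore on $t$, the $w_j$ and the $\theta^i(y_j)$.
\end{proof}

\begin{prop}\label{amplitude}
Let $k\geq1$. Then $H_k(C_n\otimes\bF_p)=0$ if $k\geq\epsilon$, or if $n\leq kp$.
If $\epsilon\geq2$, then $H_1(C_n\otimes\bF_p)\neq0$ for some $n$.
\end{prop}
\begin{proof}
There are no chains of degree $k$ in weights $n<kp$. In weight $kp$ they
form the $k$th exterior power of the span of $r$ generators, whose
boundaries are $y_1,\dots,y_r$. These are linearly independent mod $p$,
because $y_j$ is the sum of $-t^{p-1}w_j$ and terms of lower degree in $t$.
So the differential is injective on this exterior power, and
$H_k(C_n\otimes\bF_p)=0$ for $n\leq kp$.

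For $N\geq1$, let $C^N$ be the Koszul complex over
$P^N=\bF_p[t,w_{j,i}:i\leq N]$ on those $\theta^i(y_j)$ with $i<N$. It agrees
with $C\otimes\bF_p$ in weights $n<p^{N+1}$. Let $Z^N$ be the zero locus of
these $rN$ polynomials, in an affine space of dimension $1+r(N+1)$. We
estimate $\dim Z^N$ by counting points over finite fields $\bF_q$.

Put $W=W(\bF_q)$, with $\psi$ acting by Frobenius. By Joyal's theorem
\cite{joy}, ring maps $P\to\bF_q$ correspond to $\theta$-ring maps $P\to W$.
Such a map sends $t$ to a Teichm\"uller element $[\tau]$, and $w_j$ to an
arbitrary element $\omega_j$. For any $\omega$ in $W$, knowing the residues
of $\omega,\theta\omega,\dots,\theta^N\omega$ is equivalent to knowing
$\omega$ mod $p^{N+1}$, and they all vanish precisely when $\omega$ does. So
$Z^N(\bF_q)$ is the set of elements $\xi=[\tau]+\sum b_j\omega_j$ of
$K^0(X)\otimes W/p^{N+1}$ that satisfy $\psi(\xi)=\xi^p$. By \eqref{triang}, this
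is the triangular system
\begin{equation}\label{system}
p^{m_j}\psi(\omega_j)-p[\tau]^{p-1}\omega_j\;\equiv\;-g_j\mod p^{N+1},
\end{equation}
whose left hand sides are additive in $\omega_j$.

Fix $\tau$ and the $\omega_l$ with $m_l<m_j$. If $\tau=0$, then
\eqref{system} has at most $q^{m_j}$ solutions $\omega_j$. If $\tau\neq0$,
then $p^{m_j-1}\psi-[\tau]^{p-1}$ has kernel of order at most $p$ on each
quotient $p^iW/p^{i+1}W$, so there are at most $qp^N$ solutions. Hence
\[
|Z^N(\bF_q)|\;\leq\;q^{r+\epsilon}+p^{rN}q^{r+1}
\]
for all $q$, and the Lang-Weil estimates give
$\dim Z^N\leq r+\max(1,\epsilon)$. The codimension of $Z^N$ is therefore at
least $rN-\max(0,\epsilon-1)$. Since $P^N$ is Cohen-Macaulay, depth
sensitivity of the Koszul complex \cite[Theorem 1.6.17]{bh} shows that
$H_k(C^N)=0$ for $k>\max(0,\epsilon-1)$. This proves the first statement.

Now suppose that $\epsilon\geq2$, and take $N+1\geq2(r+\epsilon)$. The
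determinant of $\psi$ on $\widetilde K^0(X)$ is $p^{r+\epsilon}$. So the kernel
of $\psi$ on $\widetilde K^0(X)\otimes W/p^{N+1}$ has $q^{r+\epsilon}$ elements,
all divisible by $p^{N+1-r-\epsilon}$. Their squares vanish, so they are
points of $Z^N$ with $\tau=0$. Thus $\dim Z^N=r+\epsilon>r+1$, the sequence
is not regular, and $H_1(C^N)\neq0$. Adjoining further variables and
relations of positive weight cannot kill a nonzero class of least weight
in $H_1$, by the long exact sequence of Koszul homology. So
$H_1(C\otimes\bF_p)\neq0$.
\end{proof}

\begin{thm}\label{collapse}
Suppose that $\epsilon<2p$ or $n\leq p(2p-1)$. Then $K_i(SP^n(X))_{(p)}$ is
isomorphic to the sum of the groups $H_k(C_n)_{(p)}$ with $k\equiv i\bmod2$.
Moreover, the natural map
$H_0(C_n)\otimes\bZ_p\to E_0(SP^n(X))$ is a split monomorphism with finite
cokernel.
\end{thm}
\begin{proof}
Localise at $p$. By Proposition \ref{amplitude}, the mod $p$ homology of
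$Y_n$ lies in degrees $0\leq k\leq2p-2$. So there is a wedge $Y'$ of spheres
and Moore spectra, of dimension at most $2p-2$, with a map
$Y'\to H\bZ\wedge Y_n$ that induces an isomorphism $H_*(Y')\cong H_*(Y_n)$.

Let $\ell$ be the connective Adams summand, or connective $K$-theory if
$p=2$. The cofibre of $\ell\to H\bZ$ is $\Sigma^{2p-1}\ell$, and
$[Y',\Sigma^{2p-1}\ell\wedge Y_n]=0$ for dimensional reasons. So our map lifts
to $\ell\wedge Y_n$, and extends to a map $\ell\wedge Y'\to\ell\wedge Y_n$ of
$\ell$-modules. This is an equivalence mod $v_1$ between connective
modules, and is therefore an equivalence. Hence $K_*(Y_n)\cong K_*(Y')$,
and the first statement follows from Theorem \ref{spherical}.

For the second, the map $P\otimes\bZ_p\to E_0(Y)$ factors through
$\ell_0(Y)\otimes\bZ_p=H_0(C)\otimes\bZ_p$. Under the equivalence above,
$H_0(C_n)$ is the summand of $K_0(Y')$ that comes from the Moore spectrum of
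degree $0$. The other summands are finite by Lemma \ref{rational}.
\end{proof}

\begin{cor}\label{torsion}
If $\epsilon\leq1$ or $n\leq2$, then $K^1(SP^n(X))=0$ and $K^0(SP^n(X))$ is
torsion free. If $\epsilon\geq2$, then for each prime $p>\epsilon/2$ there is
an $n$ for which $K^*(SP^n(X))$ has $p$-torsion.
\end{cor}
\begin{proof}
In the first case, $H_*(C_n\otimes\bF_p)$ is concentrated in degree $0$ for
every $p$, so $H_*(C_n)_{(p)}$ is free and concentrated there too. In the
second, $H_1(C_n\otimes\bF_p)\neq0$ for some $n$, whereas
$H_1(C_n\otimes\bQ)=0$; so $H_*(C_n)$ has $p$-torsion. In both cases apply
Theorem \ref{collapse} and the universal coefficient theorem.
\end{proof}

This completes the proof of Theorem \ref{distil}. Note that the
$2$-torsion found by Boote and Ray in the cohomology of $SP^2(\bC P^N)$ and
$SP^2(\bH P^N)$ has no counterpart in $K$-theory.

\section{Products}\label{pr}

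This section describes the ring $K^0(SP^n(X))/\Tor$, in terms that do not
refer to any particular prime.

Let $X$ be even, and $V=\bQ[t,w_1,\dots,w_r]$ the symmetric algebra on
$K_0(X)\otimes\bQ$. Its part $V_n$ of weight $n$ is $K_0(SP^n(X))\otimes\bQ$.
The dual of $V_n$ is the ring of symmetric tensors
\[
K^0(SP^n(X))\otimes\bQ\;=\;\big(K^0(X)^{\otimes n}\otimes\bQ\big)^{\Sigma_n}.
\]
Adams operations are invertible on $K^0(X)\otimes\bQ$. So for each $k\geq1$
there is a unique ring endomorphism $\psi^k$ of $V$ for which
\begin{equation}\label{line}
(\psi^k\otimes\psi^k)(\xi)\;=\;\xi^k
\end{equation}
in $K^0(X)\otimes V$. Uniqueness implies that $\psi^k\psi^l=\psi^{kl}$, so $V$
is a $\lambda$-ring, in which $\xi$ behaves as a line element. Define
$L(X)\subset V$ to be the $\lambda$-subring generated by $t,w_1,\dots,w_r$.
As a ring it is generated by $t$ and the elements $\lambda^k(w_j)$.

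\begin{thm}\label{ring}
Suppose that $\epsilon(X)<2p$ or $n\leq p(2p-1)$. Then the ring
$K^0(SP^n(X))_{(p)}/\Tor$ consists of those symmetric tensors that take
$p$-integral values on $L(X)_n$. If $\epsilon(X)\leq1$ or $n\leq2$, then
$K^0(SP^n(X))$ is the ring of symmetric tensors that are integral on
$L(X)_n$.
\end{thm}
\begin{proof}
Consider the map of $\theta$-rings $P_{(p)}\to V$ that fixes $t$ and the
$w_j$, where $\psi=\psi^p$ on $V$. It annihilates the $\theta^i(y_j)$ by
\eqref{line}, so Lemma \ref{rational} identifies it with the natural map
to $H_0(C)\otimes\bQ$. Call its image $L'$. By Theorem \ref{collapse}, $L'_n$
is the lattice $K_0(SP^n(X))_{(p)}/\Tor$ in $V_n$.

We claim that $L'=L(X)_{(p)}$. The operation $\theta$ is defined on every
$\lambda$-ring, so $L'\subseteq L(X)_{(p)}$. If $l\neq p$ is prime, then $\psi^l$
is invertible on $K^0(X)_{(p)}$, so \eqref{line} shows that $\psi^l(w_j)$ lies
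in $\bZ_{(p)}[t,w_1,\dots,w_r]$. Since $\psi^l$ commutes with $\theta$, it
preserves $L'$. Thus $L'$ is a torsion free $\bZ_{(p)}$-algebra with
commuting Adams operations, on which $\psi^p$ lifts Frobenius. It is a
$\lambda$-ring by Wilkerson's criterion \cite{wil}, which proves the claim.

Dualising gives the first statement. The second follows by taking all
primes together, and using Corollary \ref{torsion}.
\end{proof}

\begin{exa}
For $X=S^{2m}$, equation \eqref{line} reads $\psi^k(w)=k^{1-m}t^{k-1}w$. So
$L(S^{2m})$ is generated over $\bZ[t]$ by the coefficients of the series
\[
\exp\Big(\frac wt\sum_{k\geq1}\frac{(tz)^k}{k^m}\Big)
\]
in $z$. For $m=1$ these are homogeneous binomial polynomials, and we
recover $K_0(\bC P^n)$. For $m=2$, the ring $\bigoplus_nK_0(SP^n(S^4))$ is
obtained by replacing the logarithm with the dilogarithm.
\end{exa}

\begin{exa}
For any even $X$, the ring $K^0(SP^2(X))$ is the subring of
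$K^0(X)\otimes K^0(X)$ consisting of all elements
\[
c\otimes c+v+\tau(v)\qquad\text{such that}\qquad\mu(v)=-\lambda^2(c),
\]
where $\tau$ interchanges the factors and $\mu$ multiplies them. To see
this, put $b_0=1$ and $w_0=t$, and let $a=\sum a_{ij}b_i\otimes b_j$ be a
symmetric tensor. By \eqref{line}, the element
$c=\sum_j\langle a,\psi^2(w_j)\rangle b_j$ is characterised by
$\psi^2(c)=\mu(a)$. Now $a$ is integral on $L(X)_2$ precisely when $a$ and $c$
are integral and the coefficient of $b_j$ in $c$ is congruent to $a_{jj}$
mod $2$. This means that $a-c\otimes c=v+\tau(v)$ for some integral $v$, and
$\psi^2(c)=\mu(a)$ is then equivalent to $\mu(v)=-\lambda^2(c)$.
\end{exa}

\section{Even spheres}\label{ev}

In this section we prove Theorem \ref{spheres} for even $d$. The main
step is a splitting of one particular Koszul spectrum, which will also
serve for odd $d$.

Fix integers $k,m\geq1$, and define $s_i$ and $I(\alpha)$ from them as in
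\S\ref{in}. Put $c_i=(p-1)p^i$, so that $s_i=c_i+c_{i-k}+c_{i-2k}+\cdots$, and
let
\begin{equation}\label{defz}
z_i\;=\;x_{i-k}^{\,p^m}-t^{c_i}x_i\qquad(i\geq0),
\end{equation}
where $x_i=0$ for $i<0$. Give the $x_i$ any nonzero weights for which the
$z_i$ are homogeneous. For a set $I$ of indices, let
$J_I=\bS[t]/(t^{s_i}:i\in I)$ be the Koszul module over $\bS[t]$. We write
$x^\alpha J_I$ for its shift by the weight of $x^\alpha=\prod x_i^{\alpha_i}$.

\begin{prop}\label{split}
For any prime $p$, there is an equivalence of graded $E[t]$-modules
\[
E/p\wedge\bS[t,x]/(z)\;\simeq\;E/p\wedge\bigvee_\alpha x^\alpha J_{I(\alpha)},
\]
where $\alpha$ runs over all finitely supported sequences with
$0\leq\alpha_i<p^m$.
\end{prop}
\begin{proof}
Each $z_i$ involves only variables whose indices are congruent to $i$ mod
$k$. So $\bS[t,x]/(z)$ is the smash product over $\bS[t]$ of Koszul spectra
$Y^j$, one for each $0\leq j<k$.

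Fix $j$, and put $i_l=j+lk$. In the lexicographic order, the polynomials
$z_{i_1},z_{i_2},\dots$ have the pairwise coprime leading terms
$x_{i_0}^{p^m},x_{i_1}^{p^m},\dots$. So they form a regular sequence in
$\bF_p[t,x_{i_0},x_{i_1},\dots]$. The quotient is free over $\bF_p[t]$ on the
monomials
\[
x^{[a]}=\prod_lx_{i_l}^{a_l},\qquad\text{where}\quad
a=\sum_la_lp^{ml}\quad\text{and}\quad0\leq a_l<p^m.
\]
The remaining relation is $z_{i_0}=-t^{c_{i_0}}x_{i_0}$. Suppose that $a\geq1$, and
that $a_l$ is its first nonzero digit. Adding $1$ to $a-1$ involves $l$
carries, so
\[
z_{i_0}\,x^{[a-1]}\;=\;-\,t^{c_{i_0}+\dots+c_{i_l}}\,x^{[a]}\;=\;-\,t^{s_{i_l}}x^{[a]}
\]
in the quotient. Hence $z_{i_0}$ acts injectively, and the mod $p$ homology
of $Y^j$ is concentrated in degree $0$. It is the sum of $\bF_p[t]$ and
the cyclic modules $x^{[a]}\,\bF_p[t]/(t^{s_{i_l}})$, for $a\geq1$.

Choose an associative $E$-algebra structure on $E/p$, which exists at
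every prime \cite{ang}. The Atiyah-Hirzebruch spectral sequence shows that
$\pi_0(E/p\wedge Y^j)$ is the same sum of cyclic modules, and that $\pi_1$ is
zero. By mapping in the generators and extending over the cones of the
relations, we obtain an equivalence $E/p\wedge Y^j\simeq E/p\wedge Z^j$ of
$(E/p\wedge\bS[t])$-modules. Here $Z^j$ is the wedge of $\bS[t]$ and the
modules $x^{[a]}\,\bS[t]/t^{s_{i_l}}$.

We may now replace $Y^j$ by $Z^j$ one factor at a time, since the
equivalences are linear over $\bS[t]$. The smash product of the $Z^j$ is
the stated wedge.
\end{proof}

The sequence $s_i$ is increasing. So if $\alpha\neq0$, Lemma \ref{koszul}(1)
allows us to replace $t^{s_i}$ by $0$ for every $i$ in $I'(\alpha)$. Therefore
\begin{equation}\label{bars}
E\wedge J_{I(\alpha)}\;\simeq\;\bigvee_{U\subseteq I'(\alpha)}
\Sigma^{|U|}\big(E[t]/t^{s(\alpha)}\big)\Big\{\sum_{i\in U}s_i\Big\},
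\end{equation}
where the braces denote a shift of weight.

\begin{proof}[Proof of Theorem \ref{spheres} for $d=2m$]
For $X=S^{2m}$, formula \eqref{triang} becomes
\[
y\;=\;p^{m-1}\psi(w)-t^{p-1}w.
\]
By \cite{joy}, the free $\theta$-ring on $w$ is the coordinate ring of the
scheme $W$ of $p$-typical Witt vectors, with ghost components $\psi^i(w)$.
Let $x_i$ be the Witt components of $w$; they are polynomial generators
of weight $p^i$. Comparing ghost components shows that $f$ represents the
endomorphism
\begin{equation}\label{wittmap}
p^{m-1}F-[t^{p-1}]\colon W\lra W
\end{equation}
over $\bZ_p[t]$. So by \eqref{rkos} and the comment following it,
$E\wedge R(X)/p$ is the Koszul module over $A$ on $p$ and the Witt components
of \eqref{wittmap}.

In characteristic $p$, we have $p^{m-1}F=V^{m-1}F^m$, and $F$ raises each
component to the $p$th power. So $p^{m-1}Fx$ and $[t^{p-1}]x$ have $i$th
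components $x_{i-k}^{p^m}$ and $t^{c_i}x_i$, where $k=m-1$. Moreover, the $i$th
component of a difference of Witt vectors is the difference of their
$i$th components, modulo its own earlier components. By parts (1) and (3)
of Lemma \ref{koszul}, it follows that
\[
E\wedge R(X)/p\;\simeq\;A/(p,z_0,z_1,\dots)\;\simeq\;E/p\wedge\bS[t,x]/(z),
\]
with $z_i$ as in \eqref{defz}.

Now apply Proposition \ref{split} and \eqref{bars}. The summand $\alpha=0$
accounts for the base points, and $x^\alpha$ has weight $|\alpha|$. The other
summands give the stated series.
\end{proof}

\section{Odd spheres}\label{od}

For odd spheres, the free algebras of Theorem \ref{cofibre} are exterior
rather than polynomial. In this section we recover a Koszul module by
suspending once and dualising. The effect is to replace Frobenius by
Verschiebung.

We work with graded $E[t]$-modules, and write $M^\vee$ for the $E[t]$-linear
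dual. The reduction of $M^\vee$ mod $t$ is the $E$-linear dual of $M/t$. Any
module whose weights are bounded below is $t$-complete, and so is the
dual of any module. This has two consequences. Firstly, the dual of an
equivalence mod $t$ is an equivalence. Secondly, if $M$ has nonnegative
weights and is finite over $E$ in each, then $M\simeq M^{\vee\vee}$. For such
modules, duality also commutes with smash products mod $t$.

Let $d=2m+1$. Write $A'\to A\to R$ for the $E$-linear version of the
sequence of Theorem \ref{cofibre} for $S^d$. Its suspension in the category
of augmented algebras is the sequence for $S^{d+1}$, and is a $(d+1)$-fold
suspension. So $\Sigma f\colon\Sigma A'\to\Sigma A$ is a map of
$\bE_{d+1}$-coalgebras. Its dual is a map of $\bE_{d+1}$-algebras
\[
\varphi\colon B=(\Sigma A)^\vee\lra(\Sigma A')^\vee=B',
\]
and $d+1\geq4$.

\begin{lem}\label{em}
There is a map $B'\wedge_BE[t]\to R^\vee$ that is an equivalence mod $t$.
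\end{lem}
\begin{proof}
Consider the cosimplicial object $R\wedge_AE[t]^{\wedge_A(\bullet+1)}$. We have
$R\wedge_AE[t]=\Sigma A'$ and $E[t]\wedge_AE[t]=\Sigma A$, so this is the cobar
construction of $\Sigma A'$ over $\Sigma A$. The coaction is induced by
$\Sigma f$, up to the antipode. If $I$ is the augmentation ideal of $A$,
then the fibre of the map from $R$ to the $s$th partial totalisation is
$R\wedge_AI^{\wedge_A(s+1)}$, which lies in weights greater than $s$. So in each
weight the tower of partial totalisations is eventually constant, with
value $R$. Dualising gives the bar construction for $B'\wedge_BE[t]$, with a
map to $R^\vee$ that is an equivalence mod $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres} for $d=2m+1$]
The free generators of $\Sigma A$ and $\Sigma A'$ are primitive. So their
homotopy Hopf algebras are both coordinate rings of the group $W$ over
$\bZ_p[t]$. By \eqref{wittmap}, $\Sigma f$ represents $p^mF-[t^{p-1}]$.

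We use Cartier duality for Witt vectors \cite[Chapter III]{dem}. In
characteristic $p$, the Artin-Hasse pairing identifies the graded dual of
the coordinate ring of $W$ with another such ring. The operators $F$ and
$V$ are adjoint, and multiplication by a Teichm\"uller element is
self-adjoint. It follows that $B$ and $B'$ have no odd homotopy, and that
$\pi_0B$ and $\pi_0B'$ are the $t$-completions of polynomial rings
$\bZ_p[t,\zeta_0,\zeta_1,\dots]$ and $\bZ_p[t,x_0,x_1,\dots]$. The weights of
$\zeta_i$ and $x_i$ are $-p^i$ and $-p^{i+1}$ respectively. Mod $p$, the element
$\varphi(\zeta_i)$ is the $i$th Witt component of
\[
p^mVx-[t^{p-1}]x\;=\;V^{m+1}F^mx-[t^{p-1}]x.
\]

Lemma \ref{koszul}(2) gives a map $B/(\zeta)\to E[t]$, which is an
equivalence mod $t$. Combining it with Lemma \ref{em} gives an equivalence
mod $t$ from $B'/(\varphi(\zeta))$ to $R^\vee$. As in \S\ref{ev}, Lemma
\ref{koszul}(1) shows that $B'/(p,\varphi(\zeta))\simeq B'/(p,z)$, where $z_i$
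is given by \eqref{defz} with $k=m+1$. The map $E\wedge\bS[t,x]\to B'$ of
Lemma \ref{koszul}(3) is also an equivalence mod $t$. Together with
Proposition \ref{split}, this produces an equivalence mod $t$
\[
E/p\wedge\bigvee_\alpha x^\alpha J_{I(\alpha)}\;\lra\;R^\vee/p.
\]
Dualising, we find that $R/p$ is the product of the modules
$(E\wedge x^\alpha J_{I(\alpha)})^\vee/p$.

The monomial $x^\alpha$ has weight $-p|\alpha|$, and the dual of $E[t]/t^s$ is
$\Sigma^{-1}(E[t]/t^s)\{-s\}$. So by \eqref{bars}, each $\alpha\neq0$ contributes
the term displayed in Theorem \ref{spheres}, while $\alpha=0$ accounts for
the base points. Finally, $k\geq2$ implies that $s_i\leq\frac p{p+1}p^{i+1}$. So
the contribution of $\alpha$ begins in weight at least $p|\alpha|/(p+1)$, and
the product is finite in each weight.
\end{proof}

For $d\geq3$, the rational $K$-homology of $SP^n(S^d)$ lies in degrees of
the same parity as $d$. So the dimension of the reduced mod $p$
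$K$-homology in the opposite parity is the number of cyclic summands in
the $p$-primary torsion of $K^*(SP^n(S^d))$.

\begin{cor}\label{first}
The least $n$ for which $K^*(SP^n(S^d))$ has $p$-torsion is $p+1$ if $d\geq3$
is odd, and $p^2+1$ if $d\geq6$ is even. There is no torsion if $d=4$.
\end{cor}
\begin{proof}
Terms of the opposite parity arise only when $I'(\alpha)$ is nonempty. This
is impossible if $d=4$, because then $k=1$. Otherwise $k\geq2$, and the term
of least weight comes from $\alpha=(1,1,0,\dots)$, with $s_0=p-1$ and
$s_1=p(p-1)$. Its weight is $1+p+s_1$ if $d$ is even, and $p(1+p)-s_0-s_1$ if
$d$ is odd.
\end{proof}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

These examples concern the prime $2$.

\begin{exa}
By Theorem \ref{spheres}, the number of cyclic summands in the $2$-primary
torsion of $K^*(SP^n(S^d))$ is as follows.
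\[
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$&2&3&4&5&6&7&8\\
\hline
$d=3$&0&1&0&1&1&1&0\\
$d=4$&0&0&0&0&0&0&0\\
$d=5$&0&1&0&2&1&4&0\\
$d=6$&0&0&0&1&1&2&2\\
\hline
\end{tabular}
\]
\end{exa}

\begin{exa}
The sphere $S^6$ has excess $2$, so Theorem \ref{collapse} applies to all
its symmetric powers. Here $y=4\psi(w)-tw$, so
\[
y\equiv-tw\qquad\text{and}\qquad
\theta(y)\equiv2w^4-t^2(w^2+\theta w)\pmod 4.
\]
Therefore $w\,\theta(y)-t(w^2+\theta w)\,y\equiv2w^5$ mod $4$. This relation
defines a class in $H_1(C_5\otimes\bF_2)$ with nonzero Bockstein $w^5$, and the
table shows that it is a generator. There is no odd torsion, by Corollary
\ref{first}. Hence $K_0(SP^5(S^6))\cong\bZ^6\oplus\bZ/2$ and $K_1(SP^5(S^6))=0$,
so that
\[
K^0(SP^5(S^6))\cong\bZ^6\qquad\text{and}\qquad K^1(SP^5(S^6))\cong\bZ/2.
\]
\end{exa}

\end{document}
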